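\documentclass[12pt,oneside]{article}
\usepackage{amsmath}

\begin{document}

\begin{center}
{\large\bf Incompatible bounds on the light quark coupling\\ of the E(38) boson candidate\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}

\noindent If the E(38) boson candidate is a scalar that decays promptly to two photons and has coupling $g$ to the $u$ and $d$ quarks, then kaon decay data and lowest order chiral perturbation theory give $|g|<1.8\times10^{-6}$ when it has no $s$--$d$ coupling, and $|g|<1.2\times10^{-4}$ for an arbitrary $s$--$d$ coupling, compared with $5\times10^{-4}$ from $\eta'$ decay. Bremsstrahlung-like production of the JINR Nuclotron signal, at the published efficiency, needs $|g|>3\times10^{-4}$, so no value of $g$ fits. Bounds are also obtained for a pseudoscalar.
\vspace{0.65cm}

The PHOTON-2 experiment at the JINR Nuclotron has reported a peak near 38~MeV in the mass spectrum of photon pairs from $d$Cu, $d$C and $p$C collisions \cite{A12,A19,A23}. The search was prompted by the proposal of a scalar boson of this mass, the E(38) \cite{vBR}, and the peak has also been interpreted as an isovector pseudoscalar \cite{Wong}. Austin \cite{Austin} estimated the light quark coupling of the E(38) to be $g\sim10^{-4}$, by treating both the signal and the background as bremsstrahlung.

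That treatment of the background can now be tested. It gives $1.4\times10^{-9}$ photon pairs in the right arm of the calorimeter per hard collision. The $d$Cu run comprised $0.8\times10^{12}$ interactions \cite{A23}, so it accounts for at most $1.1\times10^3$ of the $1.59\times10^5$ background pairs. I therefore normalize the signal directly. The smaller of the two signal counts read from \cite{A12} in \cite{Austin} is $2.32\times10^3$. The detection efficiency is given in \cite{A23} as about $2\times10^{-7}$, which I take to be the probability of recording a produced boson. The mean number of bosons per interaction is then:
\begin{equation}\label{yield}
\bar n\simeq\frac{2.32\times10^3}{(2\times10^{-7})(0.8\times10^{12})}=1.45\times10^{-2}.
\end{equation}

I shall compare the coupling needed for (\ref{yield}) with the coupling allowed by meson decays. The very strong limits on scalars that escape undetected \cite{Batell} do not apply here. For scalars that couple to light quarks and decay promptly to photons, the closest earlier work is that of Delaunay, Kitahara, Soreq and Zupan \cite{DKSZ}, whose leading limits below 200~MeV come from $\eta$ and $\eta'$ decays. Kaon decays are more sensitive. The chiral calculation of $K\to\pi+\text{scalar}$ goes back to \cite{LS}, see also \cite{Batell,DKSZ}, and $K\to\pi\gamma\gamma$ data have been applied to axion-like particles, usually one coupling at a time \cite{GPT,Bauer,WGZ}. The difficulty is that any one kaon amplitude can be cancelled by an $s$--$d$ coupling whose size is not calculable. The main new step below is to eliminate this coupling between $K^+$ and $K_L$ decays. The underlying isospin relation is that of Grossman and Nir \cite{GN}. Its violation by flavour-diagonal couplings was studied in \cite{GPT,ZZZ} as a way of enhancing the $K_L$ rate.

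Let $\phi$ be the E(38) field, with $m_\phi=38$~MeV and $\hbar=c=1$. I first take it to be a scalar, with:
\begin{equation}\label{L}
\mathcal L=-\phi\left(g_u\bar uu+g_d\bar dd+g_s\bar ss+h\,\bar sd+h^*\bar ds\right).
\end{equation}
The case of main interest, corresponding to \cite{Austin}, is $g_u=g_d=g$ and $g_s=0$. The complex coupling $h$ receives divergent contributions from $W$ loops \cite{DKSZ}, so I leave it free. A coupling to $\bar s\gamma_5d$ does not contribute to $K\to\pi\phi$ at first order, by parity. I assume that $\phi$ decays only to two photons, with $c\tau$ at most about 1~mm, and I neglect its photon coupling in production.

Masses, lifetimes and branching ratios are from \cite{PDG} unless another source is given. At the scale 2~GeV, where the couplings are defined, $(m_u,m_d,m_s)=(2.16,4.70,93.5)$~MeV, so $B\equiv m_{\pi^0}^2/(m_u+m_d)=2.656$~GeV. The pion decay constant is $F=92.2$~MeV.

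By bremsstrahlung-like production I mean emission from the external hadrons of the collision in the soft approximation, applied at all energies as in \cite{Austin}. If hadron $i$ has four-velocity $u_i$ and scalar charge $q_i=\partial m_i/\partial\phi$, the mean number of bosons emitted is:
\begin{equation}\label{soft}
n=\frac1{4\pi^2}\int_{m_\phi}^{T}\frac{|\mathbf k|\,d\omega}{\omega^2}
\Big\langle\Big(\sum_i\eta_iq_iX_i\Big)^2\Big\rangle,\qquad X_i=\frac{\omega}{u_i\cdot k}.
\end{equation}
Here $k=(\omega,\mathbf k)$ is the boson momentum in the target frame, the brackets denote the average over its direction, $\eta_i=\pm1$ for outgoing and incoming hadrons, and $T=6$~GeV is the kinetic energy of the deuteron. By the Feynman-Hellmann theorem, $q_\pi=Bg/m_\pi=19.7g$ and $q_N=2\sigma_{\pi N}\,g/(m_u+m_d)=17.2g$, with $\sigma_{\pi N}=59$~MeV \cite{sigma}. Both are less than $20|g|$ in magnitude. Kaons and $\eta$ mesons have smaller charges and cost more energy than pions, so I keep only nucleons and pions. I neglect nuclear binding and Fermi motion.

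It is not necessary to choose a representative collision, because (\ref{soft}) can be bounded for all of them. For a hadron with speed $\beta$ and Lorentz factor $\gamma$:
\begin{equation}
\langle X^2\rangle=\frac1{\gamma^2(1-\beta^2\mathbf k^2/\omega^2)}\le1,\qquad
\langle X\rangle\ge\frac1{\langle1/X\rangle}=\frac1\gamma ,
\end{equation}
so $\langle(X-1)^2\rangle\le2-2/\gamma\le2(\gamma-1)$. There are at most 65 target nucleons, each with $X=1$. Pair them with outgoing nucleons, and let $T_N$ be the total kinetic energy of the latter. By the triangle and Cauchy-Schwarz inequalities, these pairs contribute at most $(130\,T_N/m_N)^{1/2}$ to the root mean square of the sum in (\ref{soft}), in units of $20|g|$. The four remaining nucleon legs and the pions contribute at most 1 each, and there are at most $(T-T_N)/m_\pi$ pions. Maximizing over $T_N$, the total is at most:
\begin{equation}\label{count}
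4+\frac{T}{m_\pi}+\frac{65\,m_\pi}{2m_N}<53.2 .
\end{equation}
Since $\int_{m_\phi}^T|\mathbf k|\,d\omega/\omega^2=4.76$, every collision has $n<1.4\times10^5g^2$. Thus (\ref{yield}) requires:
\begin{equation}\label{lower}
|g|>3\times10^{-4}.
\end{equation}
This allows for more than forty pions all radiating in phase. As a rough estimate only, ten fast hadrons radiating incoherently would replace 53.2 by about 3, and would require $|g|\sim6\times10^{-3}$.

For the upper bounds I use the NA48 measurement of $K_L\to\pi^0\gamma\gamma$ \cite{NA48} and the E949 search for $K^+\to\pi^+\gamma\gamma$ \cite{E949}. Their acceptances refer to continuum spectra, but can be converted without a detector simulation. At fixed $m_{\gamma\gamma}$, let $x\in[0,1]$ be the difference of the photon energies in the kaon frame, divided by its maximum value. The decay of a spin 0 boson is uniform in $x$. The continuum spectra have the form $a+b(1-x^2)^2$ with $a,b\ge0$, see Eq.~(1) of \cite{NA48} and \cite{review}. Since $\int_0^1(1-x^2)^2dx=8/15$, such a spectrum, when normalized, nowhere exceeds $15/8$. So however the efficiency depends on $x$, the acceptance for the boson is at least $8/15$ of that for the continuum at the same mass.

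Table~2 of \cite{NA48} is based on $23.9\times10^9$ $K_L$ decays. It has no candidate in the bin 20--40~MeV and one in the bin 40--60~MeV. The acceptances in these bins are 0.060 and 0.076, and I use the smaller at 38~MeV.

E949 had $0.754\times1.19\times10^{12}$ stopped kaons, and found no candidate with $m_{\gamma\gamma}<108$~MeV. Its acceptance rises towards low mass. It is $1.10\times10^{-4}$ for a spectrum concentrated at the top of this range, $2.99\times10^{-4}$ for a spectrum that extends over the whole range, and $1.08\times10^{-3}$ for a single photon. I assume that the continuum acceptance at 38~MeV, where the pion momentum is within 2~MeV of its end point, is at least $2.99\times10^{-4}$.

With no background subtracted, the 95\% Poisson limits are 4.74 and 3.00 events. Including the factor $8/15$, we have, jointly at 90\% confidence:
\begin{equation}\label{BR}
\mathrm{Br}(K_L\to\pi^0\phi)<6.2\times10^{-9},\qquad
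\mathrm{Br}(K^+\to\pi^+\phi)<2.1\times10^{-8}.
\end{equation}
Each partial width is $|A|^2p/(8\pi m_K^2)$, with $p=229$~MeV and 225~MeV respectively, so the amplitudes satisfy:
\begin{equation}\label{amps}
|A_L|<1.47\times10^{-12}\ \mathrm{GeV},\qquad |A_+|<5.51\times10^{-12}\ \mathrm{GeV}.
\end{equation}

To calculate the amplitudes, let $\Phi$ be the traceless meson matrix, with $\Phi_{21}=\pi^-$, $\Phi_{13}=K^+$ and $\Phi_{23}=K^0$, and put $U=\exp(i\sqrt2\Phi/F)$ and $L_\mu=iU^\dagger\partial_\mu U$. The lowest order weak Lagrangian is:
\begin{equation}\label{weak}
\mathcal L_W=F^4\Big[G_8(L_\mu L^\mu)_{23}+G_{27}\big(L_{\mu23}L^\mu_{11}+\tfrac23L_{\mu21}L^\mu_{13}\big)\Big]+\mathrm{h.c.}
\end{equation}
The lowest order fit to $K\to\pi\pi$, including isospin breaking, gives $G_8=9.0\times10^{-6}\ \mathrm{GeV}^{-2}$, up to an irrelevant sign, and $G_{27}/G_8=0.05$ \cite{review}. I neglect their small phases. The weak mass term amounts to a redefinition of the quark mass and coupling matrices. After the mass matrix is rediagonalized, its only first order effect is to shift the $s$--$d$ couplings, so I include it in $h$.

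If $M$ is the quark mass matrix and $Y$ is the matrix of couplings in (\ref{L}), the terms quadratic in the mesons are:
\begin{align}\label{quad}
\mathcal L_2={}&\tfrac12\mathrm{tr}(\partial\Phi)^2-B\,\mathrm{tr}\big[(M+\phi Y)\Phi^2\big]\nonumber\\
&+\big[c_+\,\partial K^+\!\cdot\partial\pi^-+c_0\,\partial K^0\!\cdot\partial(\Phi_{22}+\Phi_{33})+\mathrm{h.c.}\big],
\end{align}
where $c_+=2F^2(G_8+\frac23G_{27})=1.581\times10^{-7}$ and $c_0=2F^2(G_8-G_{27})=1.454\times10^{-7}$. The $\phi$ can be emitted after the weak transition, before it, or directly through $h$. With $m_K^2=B(m_u+m_s)$ and $m_\pi^2=B(m_u+m_d)$, the three diagrams for $K^+$ give:
\begin{align}\label{Aplus}
A_+&=Bc_+\frac{m_K^2(g_u+g_d)-m_\pi^2(g_u+g_s)}{m_K^2-m_\pi^2}-Bh\nonumber\\
&=Bc_+\left[g_u+\frac{(m_s+m_u)g_d-(m_u+m_d)g_s}{m_s-m_d}\right]-Bh .
\end{align}

For $K^0$ the $\eta$ pole and $\pi^0$--$\eta$ mixing must be kept, and this can be done exactly in $m_d-m_u$. Regard the diagonal of $\Phi$ as a vector, and let $\Pi$ project onto vectors whose components sum to zero. The mass squared matrix is $\mathcal M=2B\,\Pi M\Pi$. Let $e$ be its unit eigenvector for the $\pi^0$, and put $\nu=e_2+e_3\simeq-1/\sqrt2$, $v=\Pi(0,1,1)$, $w=(0,1,-1)$ and $\Delta=B(m_s-m_d)$. The same three diagrams give:
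\begin{equation}
A_0=Bc_0\left[2m_K^2\,v^T(m_K^2-\mathcal M)^{-1}\mathrm{diag}(g_u,g_d,g_s)\,e
-\frac{m_\pi^2\nu(g_d+g_s)}{m_K^2-m_\pi^2}\right]-Bh\nu ,
\end{equation}
where now $m_K^2=B(m_d+m_s)$. Direct multiplication shows that $(m_K^2-\mathcal M)w=\Delta v$, and the scalar product of this equation with $e$ is $(m_K^2-m_\pi^2)(e_2-e_3)=\Delta\nu$. So $\Delta$ times the square bracket is:
\[
2m_K^2(g_de_2-g_se_3)-m_\pi^2(g_d+g_s)(e_2-e_3)=\nu\left[m_K^2(g_d-g_s)+\Delta(g_d+g_s)\right],
\]
and hence:
\begin{equation}\label{Azero}
\frac{A_0}{\nu}=2Bc_0\,\frac{m_sg_d-m_dg_s}{m_s-m_d}-Bh .
\end{equation}
As a check, (\ref{Aplus}) and (\ref{Azero}) both vanish when $h=0$ and $g_q\propto m_q$, in agreement with \cite{DKSZ}.

If $\bar A_0$ is the $\bar K^0$ amplitude, then:
\begin{equation}\label{KL}
A_L=\frac{(1+\epsilon)A_0+(1-\epsilon)\bar A_0}{\sqrt2},\qquad|\epsilon|=2.23\times10^{-3}.
\end{equation}
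Here $\bar A_0=A_0^*$ and $\mathrm{Im}\,A_0=\nu\,\mathrm{Im}\,A_+$, so by (\ref{amps}) the term in $\epsilon$ is less than 1\% of the limit on $A_L$. Thus $A_L=-\mathrm{Re}\,A_0/\nu$ to sufficient accuracy. For $h=g_s=0$ this gives $|A_L|=8.1\times10^{-7}|g_d|$~GeV, so:
\begin{equation}\label{untuned}
|g_d|<1.8\times10^{-6}.
\end{equation}
For general $h$, subtract (\ref{Azero}) from (\ref{Aplus}). The coupling $h$ cancels, leaving:
\begin{equation}\label{sumrule}
\mathrm{Re}\,A_++A_L=(4.20\times10^{-7}\ \mathrm{GeV})\,(g_u-0.859\,g_d+0.020\,g_s).
\end{equation}
So for every complex $h$:
\begin{equation}\label{strip}
|g_u-0.859\,g_d+0.020\,g_s|<1.67\times10^{-5}.
\end{equation}

For $g_u=g_d=g$ and $g_s=0$, the left side of (\ref{strip}) is $0.141|g|$. This small coefficient is not an accidental cancellation. In the isospin limit, every $\Delta I=\frac12$ amplitude for emitting an isoscalar drops out of (\ref{sumrule}), to all orders in the chiral expansion. What remains is about $0.17$ from $G_{27}$ and $-0.03$ from $m_d-m_u$.

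For comparison, I evaluate in the same normalization the $\eta$ and $\eta'$ decays that give the leading limits in \cite{DKSZ}. Extend $\Phi$ to a nonet, with mixing angle $\varphi\simeq41^\circ$ in the quark flavour basis. By (\ref{quad}), the amplitudes for $\eta'\to\eta\phi$ and $\eta\to\pi^0\phi$ have magnitudes $B|g-g_s|\sin2\varphi$ and $B|g_u-g_d|\cos\varphi$. The branching ratios are $5.1\times10^2(g-g_s)^2$ and $1.0\times10^5(g_u-g_d)^2$. Then $\mathrm{Br}(\eta'\to\eta\gamma\gamma)<1.33\times10^{-4}$ and $\mathrm{Br}(\eta\to\pi^0\gamma\gamma)<3\times10^{-4}$ give approximately:
\begin{equation}\label{eta}
|g-g_s|<5\times10^{-4},\qquad|g_u-g_d|<5\times10^{-5}.
\end{equation}
The limit on $g$ is thus improved by a factor of almost 300 for $h=0$, and by a factor of 4 for the least favourable $h$. For a coupling to the $u$ quark alone, (\ref{strip}) improves on (\ref{eta}) by a factor of 3. If $g_s$ is left free as well as $h$, then (\ref{strip}) and (\ref{eta}) together give $|g|<1.7\times10^{-4}$.

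Now let $\phi$ be a pseudoscalar, so that $\bar qq$ is replaced by $\bar qi\gamma_5q$ in the diagonal terms of (\ref{L}). I take $g_s=0$ and work with the meson octet in the isospin limit. The term $\sqrt2BF\phi\,\mathrm{tr}[\mathrm{diag}(g_u,g_d,0)\Phi]$ mixes $\phi$ with $\pi^0$ and $\eta$, through the angles:
\begin{equation}
\theta_\pi=\frac{BF(g_u-g_d)}{m_\pi^2-m_\phi^2},\qquad
\theta_\eta=\frac{BF(g_u+g_d)}{\sqrt3\,(m_\eta^2-m_\phi^2)} .
\end{equation}
The diagonal of $\Phi$ then contains $\phi P$, where $P=\theta_\pi(1,-1,0)/\sqrt2+\theta_\eta(1,1,-2)/\sqrt6$. Since (\ref{weak}) conserves CP, the amplitudes have the form:
\[
A_+=iW_+-Bh,\qquad A_0/\nu=iW_0-Bh,\qquad\bar A_0/\nu=-iW_0-Bh^*,
\]
where $W_+$ and $W_0$ are real apart from rescattering. The cubic octet term in (\ref{weak}) is $-i\sqrt2G_8F[\Phi,(\partial\Phi)^2]_{23}$. Up to a common sign it gives:
\begin{equation}\label{W}
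W_+=\sqrt2G_8F\left[P_1(m_K^2-m_\pi^2)+P_2(m_K^2-m_\phi^2)-P_3(m_\pi^2-m_\phi^2)\right],
\end{equation}
and the same expression for $W_0$ with $P_1$ replaced by $P_2$. Thus $|W_+-W_0|=3.8\times10^{-7}|\theta_\pi|$~GeV. For $h=0$ and $g_u=g_d=g$, (\ref{amps}) and (\ref{W}) give $|g|<2.4\times10^{-5}$, a bound of the kind already known for axion-like particles \cite{Bauer}.

For general $h$, (\ref{KL}) gives a second relation from which $h$ is absent:
\begin{equation}\label{sumrule2}
A_L+\mathrm{Re}\,A_++i\epsilon\,\mathrm{Im}\,A_+=-\mathrm{Im}\,W_+-i\epsilon\,(W_0-\mathrm{Re}\,W_+).
\end{equation}
Unitarity fixes $\mathrm{Im}\,W_+$ through $K^+\to\pi^+\pi^0\to\pi^+\phi$. The measured amplitude for the first step is $A_{+0}=1.81\times10^{-8}$~GeV, with pion momentum $p=205$~MeV. The lowest order amplitude for the second step is $\theta_\pi(t-m_\pi^2)/F^2$ \cite{GL}, and the angular average of $t$ is $(3m_\pi^2+m_\phi^2-m_K^2)/2$. So:
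\begin{equation}
|\mathrm{Im}\,W_+|=\frac{p\,A_{+0}}{8\pi m_K}\,\frac{m_K^2-m_\pi^2-m_\phi^2}{2F^2}\,|\theta_\pi|=3.9\times10^{-9}|\theta_\pi|\ \mathrm{GeV}.
\end{equation}
The $I=2$ $\pi\pi$ phase shift at this energy is about $-8.5^\circ$ \cite{CGL}, against $-11.5^\circ$ at lowest order, so to be cautious I reduce 3.9 to 2.9. The last term of (\ref{sumrule2}) has magnitude $0.85\times10^{-9}|\theta_\pi|$~GeV, and the left side is at most $7.0\times10^{-12}$~GeV in magnitude. So for every complex $h$:
\begin{equation}\label{theta}
|\theta_\pi|<3.4\times10^{-3},\qquad|g_u-g_d|<2.4\times10^{-4}.
\end{equation}
Rare pion decays also limit $\theta_\pi$ independently of $h$ \cite{AGR}, and I do not claim that (\ref{theta}) improves on them.

The other angle is limited by $\eta\to\pi^+\pi^-\phi$, a decay studied in detail in \cite{AGS}. The contact amplitude is $B(g_u+g_d)/(\sqrt3F)$ and the Dalitz plot has area $0.0138\ \mathrm{GeV}^4$, so the branching ratio is $2.2\times10^3(g_u+g_d)^2$. Absolute measurements of the four main $\eta$ decays leave less than 5\% for all others \cite{BES}, so $|\theta_\eta|<2.3\times10^{-3}$. If the yield at the Nuclotron is estimated as a squared mixing angle times a meson multiplicity, then (\ref{yield}) would need several hundred neutral mesons per collision. This strongly disfavours a pseudoscalar, although it is an estimate and not an inequality like (\ref{lower}).

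Returning to the scalar with $g_u=g_d=g$ and $g_s=0$, the results (\ref{untuned}), (\ref{strip}) and (\ref{lower}) are:
\begin{equation}\label{result}
\begin{aligned}
|g|&<1.8\times10^{-6}&&\text{from kaon decays, if }h=0,\\
|g|&<1.2\times10^{-4}&&\text{from kaon decays, for any }h,\\
|g|&>3\times10^{-4}&&\text{to produce the Nuclotron signal.}
\end{aligned}
\end{equation}
No value of $g$ satisfies both requirements. The value $g=10^{-4}$ is compatible with kaon decays only if $h$ cancels the rest of the $K_L$ amplitude to within 2\%. Of the 2320 signal pairs, such a scalar could supply fewer than 0.1 if $h=0$, and fewer than 330 for any $h$.

The confidence level attached to (\ref{BR}) is statistical. I have not calculated higher order chiral or electromagnetic corrections, which could change the upper bounds by tens of percent. The lower bound holds within the emission model (\ref{soft}), and varies as the inverse square root of the efficiency in (\ref{yield}). The $K_L$ limit would weaken if $c\tau$ were well above 1~mm. Finally, (\ref{result}) does not cover a scalar with both $h$ and $g_u/g_d\simeq0.86$ tuned, a boson produced mainly through some other interaction, or a boson of spin 2.

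\begin{center}
{\bfseries Acknowledgements}
\end{center}

\noindent This calculation was made possible by the event counts and acceptance tables published by the NA48 and E949 collaborations.

\end{document}
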